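\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\BbZ}{\mathbb{Z}}
\newcommand{\BbQ}{\mathbb{Q}}
\newcommand{\BbR}{\mathbb{R}}
\newcommand{\BbC}{\mathbb{C}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\tm}{t_{\mathrm{M}}}
\newcommand{\tz}{t_{\BbZ}}
\newcommand{\al}{\alpha}

\title[The monic integer Chebyshev problem]{Exact values and optimal polynomials in the monic integer Chebyshev problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the monic integer transfinite diameter $\tm(I)$ of every interval $I$ of length less than $4$, in terms of weighted Green functions at the roots of irreducible polynomials. Finitely many polynomials suffice whenever $\tm(I)$ exceeds the integer transfinite diameter.

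We prove a local--global principle for the existence of a polynomial attaining $\tm(I)$: one real condition and one $p$-adic condition are together necessary and sufficient. Under the real condition, the least norm of a monic integer polynomial of degree $n$ on $I$ is asymptotic to the least norm on a certain finite set. For Farey intervals with nonintegral endpoints we find it exactly, in every large degree.

We also prove a monic form of the Hilbert--Fekete theorem, which determines $1-\tm(I)$ to within a logarithmic factor as $|I|\to4$.
\end{abstract}

\maketitle

\section{Introduction and Results}

This paper concerns a problem introduced by Borwein, Pinner and Pritsker \cite{BPP} and developed by Hare and Smyth \cite{HS}. Let $I$ be a closed interval with $0<|I|<4$. Write $\|f\|_E$ for the supremum of $|f|$ on a set $E$, and put $\|f\|=\|f\|_I$ and $\|f\|^*=\|f\|^{1/\deg f}$. The \emph{monic integer transfinite diameter} of $I$ is
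\[ \tm(I):=\inf_P\|P\|^*, \]
where $P$ runs over the nonconstant monic polynomials in $\BbZ[x]$. Such a $P$ is \emph{optimal} if $\|P\|^*=\tm(I)$. Without the word `monic', the same infimum defines the \emph{integer transfinite diameter} $\tz(I)$. We have $|I|/4\le\tz(I)\le\tm(I)<1$; see \cite{BPP}.

If $Q(x)=a_dx^d+\dots+a_0$ is irreducible in $\BbZ[x]$, with $a_d\ge2$ and all roots in $I$, then $\tm(I)\ge a_d^{-1/d}$. The number $a_d^{-1/d}$ is called an \emph{obstruction}. If there is a largest one, it is the \emph{maximal obstruction} $m$, and the $Q$ that give it are the \emph{maximal obstruction polynomials}. The values of $\tm(I)$ in \cite{BPP,HS} were obtained by exhibiting a $P$ with $\|P\|^*=m$. Most were found by computer, and some have degree above $10^{10}$. Hare and Smyth conjectured that $\tm(I)=m$ whenever $m$ exists, and showed that there need not be a $P$ with $\|P\|^*=m$. Hilmar \cite{Hilmar} disproved the conjecture. This left two questions: what is $\tm(I)$, and when is it attained?

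To answer the first, we attach weighted obstructions to all irreducible polynomials, wherever their roots lie. Let $R\in\BbZ[x]$ be primitive and nonconstant. Assign an exponent $\al_Q\ge0$ to each \emph{monic} irreducible factor $Q$ of $R$, in such a way that
\[ c=c(\al):=1-\sum_Q\al_Q\deg Q\ge0 . \]
Put $w_\al=\prod_Q|Q|^{\al_Q}$, and for $z\in\BbC$ let
\begin{equation}\label{eq:Phi}
\Phi_\al(z):=\sup\bigl\{|H(z)|^{1/n}: n\ge1,\ H\in\BbC[x],\ \deg H\le cn,\ \|w_\al^nH\|\le1\bigr\}.
\end{equation}
This is the usual extremal function of weighted potential theory \cite{ST}; thus $\log\Phi_\al$ is a weighted Green function of $I$. For any irreducible $Q(x)=a_dx^d+\dots+a_0$ define
\[ m_\al(Q):=\Bigl(a_d^{\,c}\prod_{Q(\beta)=0}\Phi_\al(\beta)\Bigr)^{-1/d},
\qquad\text{and put}\qquad
\rho(R):=\inf_\al\ \max_{Q\mid R}\ m_\al(Q), \]
the maximum being over all irreducible factors of $R$. When $\al=0$ and the roots of $Q$ lie in $I$, we recover $m_0(Q)=a_d^{-1/d}$.

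\begin{thm}\label{thm:formula}
For every nonconstant primitive $R\in\BbZ[x]$,
\[ \rho(R)\le\tm(I)\le\max\bigl(\rho(R),\|R\|^*\bigr)
\qquad\text{and}\qquad \tz(I)^2\le\rho(R)\,\|R\|^* . \]
Consequently
\begin{itemize}
\item[(a)] $\tm(I)=\rho(R)$ whenever $\|R\|^*<\tm(I)$;
\item[(b)] for every $I$ we have $\tm(I)=\sup_R\rho(R)$, and $\rho(R)\to\tm(I)$ as $\|R\|^*\to\tz(I)$.
\end{itemize}
\end{thm}

Part (a) applies as soon as $\|R\|^*$ is less than some obstruction. The factors of that one polynomial, which need not be monic, then determine $\tm(I)$ exactly. Such an $R$ exists for every interval with no integer in its interior \cite[Theorem 8.1]{HS}, and is conjectured to exist for every $I$ \cite[Conjecture 2.4]{HS}.

For the second question we need a real substitute for a monic integer polynomial. Let $R\in\BbZ[x]$ be primitive, and write $R=GA$, where $G\in\BbZ[x]$ is monic (possibly $G=1$) and $e=\deg A\ge1$. Suppose that $H\in\BbR[x]$ has degree at most $e$, and that
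\begin{equation}\label{eq:comp}
a_d^{\,e}\prod_{Q(\beta)=0}|H(\beta)|\ge1
\end{equation}
for each irreducible factor $Q(x)=a_dx^d+\dots+a_0$ of $A$. Then we call $F=GH$ a \emph{companion} of $R$.

Suppose that $I$ has a maximal obstruction $m$, and let $\Z$ be the set of all roots of its maximal obstruction polynomials. We say that $m$ is \emph{dominant} if some $R$ with $\|R\|^*<m$ has a companion $F$ with
\[ |F(x)|<m^{\deg R}\qquad(x\in I\setminus\Z). \]

\begin{thm}\label{thm:optimal}
The interval $I$ has an optimal polynomial if and only if it has a maximal obstruction $m$ and
\begin{itemize}
\item[(a)] $m$ is dominant;
\item[(b)] every maximal obstruction polynomial $a_dx^d+\dots+a_0$ satisfies $a_d^{\,j}\mid a_j^{\,d}$ for $0<j<d$.
\end{itemize}
In that case every primitive $R$ with $\|R\|^*<m$ has a power that serves in the definition of dominance. Also, some optimal polynomial for $I$ remains optimal on an interval containing $I$ in its interior.
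\end{thm}

Condition (b) is the $p$-adic condition that Hare and Smyth showed to be necessary for $m$ to be attained \cite[Proposition 10.1]{HS}. Once one $R$ with $\|R\|^*<m$ is known, (a) is a question about real polynomials. So the theorem is a local--global principle.

The real condition alone controls each large degree. Let $M_n(E)$ be the infimum of $\|P\|_E$ over monic $P\in\BbZ[x]$ of degree $n$.

\begin{thm}\label{thm:exact}
Suppose that $I$ has a dominant maximal obstruction $m$. Then $\tm(I)=m$, the set $\Z$ is finite, and
\begin{itemize}
\item[(a)] $M_n(I)=(1+o(1))M_n(\Z)$ as $n\to\infty$;
\item[(b)] if $\Z$ consists of endpoints of $I$, then $M_n(I)=M_n(\Z)$ for all large $n$;
\item[(c)] for all large $n$, there is an optimal polynomial of degree $n$ if and only if some monic $P\in\BbZ[x]$ of degree $n$ has $|P|=m^n$ on $\Z$, and $P'=0$ at the points of $\Z$ interior to $I$.
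\end{itemize}
\end{thm}

Finding $M_n(\Z)$ is a closest vector problem in the fixed dimension $|\Z|$. We solve it in two cases in Section \ref{sec:further}.

Our last main result concerns long intervals. Hilbert \cite{Hilbert} and Fekete \cite{Fekete} proved that $\tz(I)\le\sqrt{|I|/4}$. For general compact sets there is no analogous bound for $\tm$ in terms of capacity \cite[Section 1]{BPP}. For intervals, Theorem \ref{thm:formula} gives one. Following \cite{HS}, let $L_-(t)$ be the infimum of the lengths of intervals with $\tm>t$, and $L_+(t)$ the supremum of the lengths of those with $\tm\le t$.

\begin{thm}\label{thm:four}
For all sufficiently small $\delta>0$, every interval $I$ of length $4-\delta$ satisfies
\[ \frac{\delta}{24\log(1/\delta)}\le1-\tm(I)\le\frac\delta4 . \]
Hence, for $t<1$ sufficiently close to $1$,
\[ 4-24(1-t)\log\frac1{1-t}\le L_-(t)\le L_+(t)\le4t . \]
\end{thm}

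Theorems \ref{thm:formula} and \ref{thm:four} are proved in Sections \ref{sec:formula} and \ref{sec:four}, and Theorems \ref{thm:exact} and \ref{thm:optimal} in Sections \ref{sec:exact} and \ref{sec:optimal}. All depend on the rounding lemma of Section \ref{sec:round}.

\section{Definitions and Further Results}\label{sec:further}

From now on $Q(x)=a_dx^d+\dots+a_0$ denotes an irreducible element of $\BbZ[x]$ with $d\ge1$ and $a_d>0$, and $\prod_\beta$ is a product over its roots. If $T\in\BbZ[x]$ has degree at most $n$ and $Q\nmid T$, then $\Res(T,Q)$ is a nonzero integer, so that
\begin{equation}\label{eq:res}
a_d^{\,n}\prod_\beta|T(\beta)|\ge1 .
\end{equation}
We use two standard consequences of this for a nonmonic $Q$ with all roots in $I$. First, $Q$ divides every $R\in\BbZ[x]$ with $\|R\|^*<a_d^{-1/d}$. So $\Z$ is finite if $m>\tz(I)$, and we then write $W$ for the product of the maximal obstruction polynomials. Secondly, if $P\in\BbZ[x]$ is monic and $\|P\|^*=a_d^{-1/d}$, then $|P|=\|P\|$ at every root of $Q$.

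The function $\Phi_\al$ is positive, as constant $H$ show. It is finite by the Bernstein--Walsh inequality on a subinterval where $w_\al>0$. For $I=[a,b]$, that inequality and the Chebyshev polynomials give
\[ \Phi_0(z)=\bigl|\zeta+\sqrt{\zeta^2-1}\bigr|\ge1,\qquad \zeta=\frac{2z-a-b}{b-a}. \]
So $\rho(R)$ is elementary when $R$ has no monic irreducible factor. The criterion of Theorem \ref{thm:optimal} then becomes elementary too.

\begin{prop}\label{prop:explicit}
Suppose that $I$ has maximal obstruction $m$, and that $R$ is primitive with $\|R\|^*<m$. If
\begin{equation}\label{eq:strict}
m_0(Q)<m\quad\text{for every irreducible factor $Q$ of $R$ with $Q\nmid W$,}
\end{equation}
then $m$ is dominant. If $R$ has no monic irreducible factor, then $I$ has an optimal polynomial if and only if \eqref{eq:strict} and Theorem \ref{thm:optimal}(b) hold.
\end{prop}

Next, let $\langle y\rangle$ be the distance from $y$ to the nearest integer. A \emph{Farey interval} is an interval $[b_1/c_1,b_2/c_2]$ with integers $b_i$ and $c_i>0$ satisfying $b_2c_1-b_1c_2=1$.

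\begin{cor}\label{cor:farey}
Let $I$ be a Farey interval with no integer endpoint, and let $b/q$ be the endpoint with the smaller denominator. Then for all large $n$
\[ M_n(I)=q^{1-n}\,\langle b^n/q\rangle . \]
In particular, for large $n$ there is an optimal polynomial of degree $n$ exactly when $b^n\equiv\pm1\pmod q$.
\end{cor}

This is a sharp form of the Farey Interval Conjecture $\tm(I)=1/q$ of \cite{BPP}. That conjecture was checked there for denominators below $22$, and in \cite{HS} for some infinite families.

The following example has $\tm(I)=m$, but fails the $p$-adic condition.

\begin{example}\label{ex:13}
Let $I=\bigl[\frac{1-\sqrt{13}}6,\frac{1+\sqrt{13}}6\bigr]$. Then $\tm(I)=1/\sqrt3$, and $I$ has no optimal polynomial. For all large $n$,
\[ M_n(I)=3^{-n/2}\,\omega^{\langle n\theta\rangle},\quad\text{where}\quad
\omega=\frac{3+\sqrt{13}}2,\quad
\theta=\frac{\log\frac{1+\sqrt{13}}{2\sqrt3}}{\log\omega}\approx0.2384 . \]
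\end{example}

These three results are proved in Section \ref{sec:examples}.

Several of the ideas we use come from earlier work. Rounding coefficients against powers of a small polynomial goes back to Kakeya (see \cite[Proposition 1.2]{BPP}) and to Fekete and Szeg\H o \cite{FS}. Lemma \ref{lem:round} is an explicit, pointwise version on the line of the argument behind the arithmetic Nakai--Moishezon theorems of Zhang \cite{Zhang} and Moriwaki \cite{Mor1}. The splitting $F=GH$ is suggested by the arithmetic Zariski decomposition \cite{Mor2}. Weighted potential theory was applied to $\tz$ by Amoroso \cite{Amoroso} and Pritsker \cite{Pritsker}, and the easy inequality $\rho(R)\le\tm(I)$ is of the same type as Pritsker's lower bounds. Hilmar \cite{Hilmar} obtained $\tm(I)\ge m_0(Q)$ for $Q=nx-1$. For $\tz$, a limiting statement analogous to Theorem \ref{thm:formula}(b) is Montgomery's conjecture. It was recently proved by Qu and Yang \cite{QY}, following Smith \cite{Smith}; see also \cite{BMQS}. Our proofs do not use these theorems.

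\section{Rounding real polynomials}\label{sec:round}

Let $F=GH$ be a companion of $R=GA$, with $e=\deg A$ and $D=\deg R$. In this section $C$ denotes constants depending only on these polynomials and on $I$.

\begin{lem}\label{lem:round}
Let $N\ge e$ and $k=\lfloor N/e\rfloor-1$. Let $f\in\BbR[x]$ have degree at most $N$, with coefficient of $x^N$ in $[-1,1]$. Then
\[ f=g+\sum_{j=0}^kr_jA^jH^{k-j}, \]
where $g\in\BbZ[x]$ has degree less than $N$, and the $r_j\in\BbR[x]$ have degree less than $2e$ and coefficients bounded by $C$.
\end{lem}

\begin{proof}
Let $Q$ be an irreducible factor of $A$, and let $l\ge1$ and $M\ge el+d$. We claim that every $h\in\BbR[x]$ of degree less than $M$ can be written as
\begin{equation}\label{eq:step}
h=g+H^lr+Qh_1 .
\end{equation}
Here $g\in\BbZ[x]$ has degree less than $M$, the real polynomial $h_1$ has degree less than $M-d$, and the real polynomial $r$ has degree less than $d$ and coefficients bounded by $C$.

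For $n\ge d$, let $\Lambda_n$ be the image in $\BbR[x]/(Q)$ of the integer polynomials of degree less than $n$. By Gauss's lemma, the kernel has basis $Q,xQ,\dots,x^{n-d-1}Q$. Together with $1,x,\dots,x^{d-1}$ these polynomials have determinant $\pm a_d^{\,n-d}$. So $\Lambda_n$ is a lattice of covolume $a_d^{\,d-n}$.

Consider the symmetric convex body of those $\xi\in\BbR[x]/(Q)$ with $|\xi(\beta)|\le C|H(\beta)|^l$ at every root $\beta$ of $Q$. By \eqref{eq:comp}, its volume is at least $C^da_d^{-el}$ times a positive constant depending on $Q$. The lattice $\Lambda_{M-d+1}$ has covolume at most $a_d^{\,d-1-el}$. So for suitable $C$, Minkowski's theorem gives a nonzero $\xi\in\Lambda_{M-d+1}$ in the body.

Since $\BbQ[x]/(Q)$ is a field, the elements $\xi,x\xi,\dots,x^{d-1}\xi$ of $\Lambda_M$ are a basis of $\BbR[x]/(Q)$. Hence $h$ is congruent modulo $\Lambda_M$ to a combination of them with coefficients in $[0,1)$. Write this combination as $H^lr$ modulo $Q$, with $\deg r<d$. The values $r(\beta)$ are bounded, and therefore so are the coefficients of $r$. As $\deg(H^lr)<M$, this proves \eqref{eq:step}.

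Now subtract from $f$ a multiple of $x^{N-ek}A^k$, with multiplier in $[-1,1]$, to make its degree less than $N$. Write $A=\pm Q_1\cdots Q_s$. In round $j$, for $j=0,\dots,k-1$, apply \eqref{eq:step} with $l=k-j$ for $Q_1,\dots,Q_s$ in turn, continuing each time with the quotient $h_1$. This is allowed, since at $Q_i$ we have
\[ M=N-je-\deg(Q_1\cdots Q_{i-1})\ge el+\deg Q_i . \]
Round $j$ contributes to $f$ an integer polynomial of degree less than $N$ and a term $r_jA^jH^{k-j}$. What remains is $A^k$ times a polynomial of degree less than $N-ek<2e$. Splitting its coefficients into integer and fractional parts completes the proof.
\end{proof}

\begin{prop}\label{prop:comp}
If $F$ is a companion of $R$ and $D=\deg R$, then
\[ \tm(I)^D\le\max(\|R\|,\|F\|)\qquad\text{and}\qquad\tz(I)^{2D}\le\|R\|\,\|F\| . \]
\end{prop}

\begin{proof}
Take $N=e(k+1)$ and $f=x^N$ in Lemma \ref{lem:round}. Then
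\[ G^k(x^N-g)=\sum_{j=0}^kr_jR^jF^{k-j} \]
is a monic integer polynomial of degree $Dk+e$. Its norm is at most $C(k+1)\max(\|R\|,\|F\|)^k$. Letting $k\to\infty$ gives the first inequality.

For the second, consider the linear map $(r,h_1)\mapsto H^lr+Qh_1$, with degrees as in \eqref{eq:step} and with $l=0$ now allowed. Its determinant is the Sylvester determinant $\pm a_d^{M-d}\prod_\beta H(\beta)^l$, which has modulus at least $1$. Compose these maps through rounds $j=0,\dots,k$, again with $N=e(k+1)$. We obtain a parametrization $\sum_jr_jA^jH^{k-j}$ of the real polynomials of degree less than $N$, with determinant at least $1$ in modulus. Each $r_j$ is a combination of $e$ fixed polynomials.

Restrict the $e$ coordinates of $r_j$ to have modulus at most $(\|F\|/\|R\|)^{j-k/2}$. The product of all these bounds is $1$, so Minkowski's theorem gives a nonzero $g\in\BbZ[x]$ satisfying them. Hence
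\[ \tz(I)^{Dk+e}\le\|G^kg\|\le C(k+1)\bigl(\|R\|\,\|F\|\bigr)^{k/2}, \]
and again we let $k\to\infty$.
\end{proof}

The next lemma supplies companions.

\begin{lem}\label{lem:make}
Let $R\in\BbZ[x]$ be primitive and nonconstant, and let $G_1\in\BbZ[x]$ be monic. Let $H_1\in\BbR[x]$ have degree at most $e_1$, where $e_1\ge1$, and suppose that $a_d^{\,e_1}\prod_\beta|H_1(\beta)|\ge1$ for every irreducible factor $Q$ of $R$. Then $(G_1H_1)^{\deg R}$ is a companion of $R^{\deg G_1+e_1}$.
\end{lem}

\begin{proof}
On passing to these powers, we may assume that $\deg R=\deg G_1+e_1$, and must show that $G_1H_1$ is a companion of $R$. Let $G$ be the monic greatest common divisor of $G_1$ and $R$, and put $H=(G_1/G)H_1$. No irreducible factor of $R/G$ divides $G_1/G$. So \eqref{eq:comp} follows from \eqref{eq:res} with $T=G_1/G$.
\end{proof}

\section{Weighted obstructions: Proof of Theorem \ref{thm:formula}}\label{sec:formula}

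We first show that one real polynomial can be nearly extremal in \eqref{eq:Phi} at several points at once.

\begin{lem}\label{lem:simul}
Fix $\al$, and suppose that $m_\al(Q)<t$ for each $Q$ in a nonempty finite set. Then, for a sequence of $N\to\infty$, there are $H_N\in\BbR[x]$ of degree at most $cN$ with $\|w_\al^NH_N\|\le t^N$, such that
\[ a_d^{\,cN}\prod_\beta|H_N(\beta)|\to\infty\qquad\text{for each of these $Q$.} \]
\end{lem}

\begin{proof}
Let $X$ be the set of all roots of these $Q$, and let $h=|X|$. For each $\beta\in X$ choose a polynomial $T_\beta$ allowed in \eqref{eq:Phi}. By taking powers we can use the same $n$ for all of them. Choose them so nearly extremal that
\begin{equation}\label{eq:near}
t^{dn}a_d^{\,cn}\prod_\beta|T_\beta(\beta)|>1\qquad\text{for each $Q$.}
\end{equation}
Let $N=nl$. One of the two real polynomials obtained from the real and imaginary parts of the coefficients of $T_\beta^l$, say $K_\beta$, has $|K_\beta(\beta)|\ge\frac12|T_\beta(\beta)|^l$. Also $\|w_\al^NK_\beta\|\le1$.

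Consider the sums $K=\sum_{\beta\in X}u_\beta K_\beta$ with $u_\beta\in\{0,1,\dots,h\}$. For a given $\beta$, once the other coefficients are fixed, at most one value of $u_\beta$ gives $|K(\beta)|<\frac12|K_\beta(\beta)|$. Since $h(h+1)^{h-1}<(h+1)^h$, some $K$ has $|K(\beta)|\ge\frac14|T_\beta(\beta)|^l$ for all $\beta\in X$. By \eqref{eq:near}, we can take $H_N=t^NK/h^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $P\in\BbZ[x]$ be monic of degree $n\ge1$. Its irreducible factors are monic, so $P=H\prod Q^{n\al_Q}$ for some $\al$, with $H\in\BbZ[x]$ of degree $cn$ and coprime to $R$. Then $\Phi_\al^n\ge|H|/\|P\|$, and \eqref{eq:res} gives $m_\al(Q)\le\|P\|^*$ for every $Q\mid R$. Thus $\rho(R)\le\tm(I)$.

Next let $t>\rho(R)$, and choose $\al$ with $m_\al(Q)<t$ for every $Q\mid R$. Take $H_1=H_N$ from Lemma \ref{lem:simul}, and put
\[ G_1=\prod Q^{\lceil N\al_Q\rceil},\qquad e_1=\lfloor cN\rfloor+1 . \]
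Then $\deg G_1+e_1=N+O(1)$ and $\|G_1H_1\|=O(t^N)$. For large $N$, Lemma \ref{lem:make} gives a power of $R$, of degree $D$ say, with a companion $F$ satisfying $\|F\|^{1/D}\le t+o(1)$. By Proposition \ref{prop:comp},
\[ \tm(I)\le\max(t,\|R\|^*)\qquad\text{and}\qquad\tz(I)^2\le t\,\|R\|^* . \]
Letting $t\to\rho(R)$ proves the inequalities of the theorem, and (a) follows.

If $\tm(I)>\tz(I)$, then (b) follows from (a). If $\tm(I)=\tz(I)$, it follows from $\tz(I)^2/\|R\|^*\le\rho(R)\le\tz(I)$.
\end{proof}

\section{Intervals of length close to 4: Proof of Theorem \ref{thm:four}}\label{sec:four}

Any integer polynomial of norm less than $1$ gives an upper bound for $\tm(I)$, with a loss logarithmic in its degree.

\begin{prop}\label{prop:log}
Let $R\in\BbZ[x]$ have degree $n\ge1$ and $\|R\|<1$. Then
\[ \tm(I)\le(\|R\|^*)^{1/q},\qquad\text{where}\quad q=1+\left\lceil\log_2\frac{16n^2}{|I|}\right\rceil . \]
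\end{prop}

\begin{proof}
Put $B=16n^2/|I|$. For $g\in\BbC[x]$ of degree at most $n$ and $\beta\in\BbC$ we have
\begin{equation}\label{eq:div}
\|g\|\le B\,\|(x-\beta)g\| .
\end{equation}
Indeed, Markov's inequality $\|g'\|\le2n^2\|g\|/|I|$ shows that $|g|\ge\frac12\|g\|$ on a subinterval of length $|I|/(4n^2)$. One endpoint of this subinterval is at distance at least $|I|/(8n^2)$ from $\beta$.

We may assume that $R$ is primitive. Write $R=A\prod Q^{n\al_Q}$, where the product contains exactly the monic irreducible factors of $R$. Then $\deg A=cn$. If $Q\mid R$ is monic, then using $A/\|R\|$ in \eqref{eq:Phi} and applying \eqref{eq:res} gives $m_\al(Q)\le\|R\|^*$.

Suppose that $Q\mid R$ is nonmonic, with multiplicity $s$, and let $\beta$ be a root of $Q$. By \eqref{eq:div}, we may use $A(x)(x-\beta)^{-s}/(B^s\|R\|)$ in \eqref{eq:Phi}. So
\[ \Phi_\al(\beta)^n\ge\frac{|A^{(s)}(\beta)|/s!}{B^s\|R\|}. \]
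The polynomial $A^{(s)}/s!$ has integer coefficients and is not divisible by $Q$. From \eqref{eq:res} and $sd\le n$ we obtain $m_\al(Q)^{-d}\ge B^{-1}(\|R\|^*)^{-d}$.

Now replace $\al$ by $\al/q$. A polynomial allowed in \eqref{eq:Phi} for $\al$ and $n'$ is allowed for $\al/q$ and $qn'$, so $\Phi_{\al/q}\ge\Phi_\al^{1/q}$. Since $q\,c(\al/q)=q-1+c(\al)$, it follows that
\[ m_{\al/q}(Q)^{-dq}\ge a_d^{\,q-1}\,m_\al(Q)^{-d}. \]
For nonmonic $Q$ we have $a_d^{\,q-1}\ge2^{q-1}\ge B$. Therefore $m_{\al/q}(Q)\le(\|R\|^*)^{1/q}$ for every $Q\mid R$, and Theorem \ref{thm:formula} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Put $\varepsilon=\log(4/|I|)\sim\delta/4$ and $n=\lceil\varepsilon^{-1}\log^2(1/\varepsilon)\rceil$. The monic Chebyshev polynomials $T_0,\dots,T_n$ of $I$ form a basis of determinant $1$, and $\|T_j\|\le2\exp(-\varepsilon j)$. As in the argument of Hilbert and Fekete, Minkowski's theorem gives a nonzero integer polynomial $R=\sum_jy_jT_j$ with $|y_j|\le\exp(\varepsilon(j-n/2))$. Then $\|R\|\le2(n+1)\exp(-\varepsilon n/2)$. So for small $\delta$ the polynomial $R$ is nonconstant, and
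\[ -\log\|R\|^*\ge(1-o(1))\,\delta/8 . \]
In Proposition \ref{prop:log} we have $q\le(2+o(1))\log_2(1/\delta)$. Hence, uniformly in the position of $I$,
\[ -\log\tm(I)\ge\Bigl(\frac{\log2}{16}-o(1)\Bigr)\frac{\delta}{\log(1/\delta)} . \]
As $(\log2)/16>1/24$, this gives the lower bound for $1-\tm(I)$. Taking $\delta=24(1-t)\log\frac1{1-t}$ gives the lower bound for $L_-(t)$. The two upper bounds come from $\tm(I)\ge|I|/4$, and $L_-(t)\le L_+(t)$ is \cite[Lemma 3.1]{HS}.
\end{proof}

\section{Norms in large degree: Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Rounding costs a constant factor in the norm, which we must now avoid. We do so by making the rounding error vanish on $\Z$, and by making the peaks there sharp enough to absorb it nearby.

\begin{prop}\label{prop:lift}
Suppose that $m$ is dominant, and let $\varepsilon>0$. The following holds for all large $n$. For every monic $P_0\in\BbZ[x]$ of degree $n$ there is a monic $P\in\BbZ[x]$ of degree $n$ with $P=P_0$ on $\Z$ and
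\[ \|P\|\le(1+\varepsilon)\|P_0\|_\Z . \]
If $P_0'$ vanishes at the points of $\Z$ interior to $I$, then moreover $|P|<\|P_0\|_\Z$ on $I\setminus\Z$.
\end{prop}

\begin{proof}
Take $R=GA$ and $F=GH$ as in the definition of dominance, with $D=\deg R$ and $e=\deg A$. On squaring both, we may assume that $F\ge0$ on $I$. Each maximal obstruction polynomial $Q$ divides $R$. Being nonmonic, it divides $A$ and not $G$. So
\[ 1\ge a_d^{\,D}\prod_\beta F(\beta)=|\Res(G,Q)|\cdot a_d^{\,e}\prod_\beta|H(\beta)|\ge1 . \]
Hence $\Res(G,Q)=\pm1$. Also $\varphi:=F/m^D$ satisfies $0\le\varphi\le1$ on $I$, with $\varphi=1$ exactly on $\Z$.

Fix $\tau$ with $\|R\|/m^D<\tau<1$, and put $\psi=\max(\varphi,\tau)$. Fix an integer $J\ge3$ greater than the order of vanishing of $1-\varphi$ at each point of $\Z$, and put
\[ k=\bigl\lfloor(n-J|\Z|)/D\bigr\rfloor-1 . \]
Let $V$ be the product of the maximal obstruction polynomials, with those that divide $P_0'$ taken twice. There are only finitely many possibilities for $V$, so the constants below do not depend on $n$ or $P_0$.

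\emph{Step 1: rounding.} Let $r\in\BbR[x]$ have degree less than $J|\Z|$ and satisfy
\begin{equation}\label{eq:cong}
m^n\varphi^kr\equiv P_0\pmod V .
\end{equation}
We construct a monic $P\in\BbZ[x]$ of degree $n$ with $P\equiv P_0\pmod V$ and
\begin{equation}\label{eq:err}
|m^{-n}P-\varphi^kr|\le C\,|V|\,\psi^k\qquad\text{on $I$,}
\end{equation}
where $C$ does not depend on $r$.

As $G$ is monic and $\Res(G,V)=\pm1$, the polynomial $V$ is invertible in $\BbZ[x]/(G^k)$. So there is $u\in\BbZ[x]$, of degree less than $k\deg G$, such that $G^k$ divides $P_1:=P_0-Vu$. This $P_1$ is monic of degree $n$. Since $\deg(\varphi^kr)<n$, we have
\[ P_1-m^n\varphi^kr=G^kVf, \]
where $f\in\BbR[x]$ has degree $N=n-k\deg G-\deg V$ and leading coefficient in $(0,1]$.

Apply Lemma \ref{lem:round} to $f$, and put $P=P_1-G^kVg$. The integer $k'=\lfloor N/e\rfloor-1$ satisfies $k\le k'\le k+O(1)$, so on $I$
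\[ |P-m^n\varphi^kr|=\Bigl|VG^k\sum_{j=0}^{k'}r_jA^jH^{k'-j}\Bigr|\le C|V|\sum_{j=0}^k|R|^jF^{k-j}. \]
The last sum is at most $m^{Dk}\psi^k\sum_{j\ge0}(\|R\|/(\tau m^D))^j$, and $Dk=n+O(1)$. This proves \eqref{eq:err}.

\emph{Step 2: choice of $r$.} For $\beta\in\Z$ use the local coordinate $s=\pm(x-\beta)$, with the sign chosen so that $s\ge0$ on $I$ if $\beta$ is an endpoint. Let $\nu\in\{1,2\}$ be the multiplicity of $\beta$ in $V$. Put $\mu=1$ if $\beta$ is an endpoint with $\nu=1$, and $\mu=2$ otherwise. Put $\lambda=-\frac{d\varphi}{ds}(\beta)$ if $\nu=2$, and $\lambda=0$ otherwise. Then $\lambda\ge0$, and $\lambda=0$ at interior points.

For a constant $K\ge1$ to be chosen, define $r$ by the Hermite interpolation conditions
\[ r\equiv m^{-n}P_0(\beta)\,(1+k\lambda s-Ks^\mu)\pmod{s^J}\qquad(\beta\in\Z). \]
Then \eqref{eq:cong} holds. Put $Y=m^{-n}\|P_0\|_\Z$, so that $Y\ge1$ by \eqref{eq:res}. Once $k\ge K$, the coefficients of $r$ are $O(kY)$, with a constant independent of $K$.

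\emph{Step 3: the estimate.} Consider points of $I$ so close to $\beta$ that $|s|\le1/K$ and $\varphi\ge\tau$. There $1+k\lambda s-Ks^\mu\ge0$, so \eqref{eq:err} gives
\begin{equation}\label{eq:local}
\frac{|P|}{\|P_0\|_\Z}\le\varphi^k(1+kv)+\varphi^k\bigl(C_1|s|^\nu-K|s|^\mu\bigr),
\end{equation}
where $v=\lambda s+C_2|s|^J\ge0$, and $C_1,C_2$ do not depend on $K$.

We claim that $\varphi^l(1+lv)\le1$ near $\beta$ for some fixed $l\ge1$. If $\lambda=0$, this holds with $l=1$ by the choice of $J$. If $\lambda>0$, write $\log\varphi=-\lambda s+\kappa s^2+O(s^3)$. Then
\[ \log\bigl(\varphi^l(1+lv)\bigr)=\bigl(l\kappa-\tfrac12l^2\lambda^2\bigr)s^2+O_l(s^3), \]
so any sufficiently large $l$ will do. For $k\ge l$, Bernoulli's inequality gives $1+kv\le(1+lv)^{k/l}$. Hence the first term in \eqref{eq:local} is at most $1$, on a neighborhood of $\beta$ in $I$ that does not depend on $k$.

Now fix $K\ge\max(C_1+1,\,C_1^2/(4\varepsilon))$. If $\mu=\nu$, the second term in \eqref{eq:local} is at most $-\varphi^k|s|^\nu$. Otherwise $\beta$ is an interior point with $P_0'(\beta)\ne0$, and the second term is at most $C_1^2/(4K)\le\varepsilon$.

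On the rest of $I$ we have $\psi\le\tau'$ for a fixed $\tau'<1$. There \eqref{eq:err} gives $|P|/\|P_0\|_\Z=O(k\tau'^k)$, which is less than $1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We have $\tm(I)\ge m$, and Proposition \ref{prop:comp} gives the reverse inequality. Clearly $M_n(I)\ge M_n(\Z)$. So (a), (b) and the sufficiency in (c) follow from Proposition \ref{prop:lift}. Conversely, an optimal $P$ of degree $n$ has $|P|=\|P\|=m^n$ on $\Z$, and therefore $P'=0$ at the interior points of $\Z$.
\end{proof}

\section{Optimal polynomials: Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

We first show that the $p$-adic condition provides the polynomial required in Theorem \ref{thm:exact}(c). For rational points, and without the condition on the derivative, compare \cite[Theorem 2.1]{BPP}.

\begin{lem}\label{lem:padic}
Suppose that $\Z$ is finite and that Theorem \ref{thm:optimal}(b) holds. Then there is an $n_0$ such that, for every positive multiple $n$ of $n_0$, some monic $P_0\in\BbZ[x]$ of degree $n$ satisfies $P_0\equiv m^n\pmod{W^2}$ in $\BbQ[x]$.
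\end{lem}

\begin{proof}
Write $m=b^{-1/h}$ with positive integers $b,h$. Then $a_d^{\,h}=b^{\,d}$ for every $Q\mid W$. Let $n\ge\deg W^2$ be a multiple of $h$, and let $\Lambda$ be the image in $\BbQ[x]/(W^2)$ of the integer polynomials of degree less than $n$. We need $m^n-x^n\in\Lambda$. As $\Lambda$ is a lattice, it suffices that this element lie in $\Lambda\otimes\BbZ_p$ for each prime $p$.

If $p\nmid b$, then $m^n\in\BbZ_p$ and the leading coefficient of $W$ is a $p$-adic unit. Division by $W^2$ then gives what we need.

Let $p\mid b$. For $Q\mid W$ we have $|a_j|_p\le|a_d|_p^{j/d}<1$ for $1\le j\le d$. So $|a_0|_p=1$, because $Q$ is primitive. The Newton polygon of $Q$ is therefore one segment, and every root $\beta\in\overline{\BbQ}_p$ of $W$ has $|b\beta^h|_p=1$.

In $\BbQ_p[x]/(W^2)$ put $y=x^{-1}$ and $u=y^h/b$. Since $W(0)$ is a $p$-adic unit, $\BbZ_p[y]$ is the lattice with basis $y^i$, $0\le i<\deg W^2$. Hence $\Lambda\otimes\BbZ_p=x^ny\,\BbZ_p[y]$, and our requirement becomes
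\begin{equation}\label{eq:unit}
u^{n/h}-1\in y\,\BbZ_p[y].
\end{equation}
The eigenvalues $1/(b\beta^h)$ of multiplication by $u$ are $p$-adic units. So $\BbZ_p[u]$ is a finitely generated $\BbZ_p$-module, and $u$ is invertible in it. Choose $i$ with $p^i\BbZ_p[u]\subset y\,\BbZ_p[y]$. Then \eqref{eq:unit} holds whenever $n/h$ is a multiple of the order of $u$ in the finite ring $\BbZ_p[u]/(p^i)$. Only finitely many primes divide $b$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
\emph{Sufficiency.} Assume (a) and (b). Apply Proposition \ref{prop:lift} to the polynomial $P_0$ of Lemma \ref{lem:padic}, with $n$ large. We get a monic $P\in\BbZ[x]$ with $P=m^n$ on $\Z$ and $|P|<m^n$ on $I\setminus\Z$. This $P$ is optimal.

Here $V=W^2$, so $P'=0$ on $\Z$. By \eqref{eq:local}, $|P|\le m^n(1-\varphi^ks^2)$ on $I$ near each point of $\Z$, so $P''<0$ on $\Z$. Hence $|P|\le m^n$ on a neighborhood of $I$, and $P$ is optimal on a slightly larger interval.

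Now let $R$ be any primitive polynomial with $\|R\|^*<m$. Let $G$ be the monic greatest common divisor of $R^n$ and $P^{\deg R}$. The quotient $R^n/G$ is nonconstant, as $W$ divides it. By \eqref{eq:res}, $P^{\deg R}$ is a companion of $R^n$, and it satisfies the inequality required for dominance. This proves the last two assertions of the theorem.

\emph{Necessity.} Let $P$ be optimal, of degree $n$, and put $t=\tm(I)<1$. The set
\[ S=\{x\in I:|P(x)|=t^n\} \]
is finite. Let $S_0$ be the set of roots of those $Q$ that have all their roots in $I$ and $a_d^{-1/d}=t$. Then $S_0\subset S$, although we do not yet know that $S_0$ is nonempty.

For $N\ge|S|$, the real polynomials $T$ of degree at most $N$ with $\|T\|_S<t^N$ form a symmetric convex set of infinite volume. So there is a primitive $T\in\BbZ[x]$, necessarily nonconstant, with $\|T\|_S<t^e$, where $e=\deg T$. Let $X$ be the union of $S$ and the set of roots of $T$. On replacing $T$ by a power, we may assume that $e\ge3|X|$.

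We define a real polynomial $H$ of degree at most $e$ by interpolation on $X$. On $S_0$ we require $H=t^e$, $H'=0$ and $H''=-1$. This gives \eqref{eq:comp} for the factors of $T$ with roots in $S_0$. Let $Q$ be any other irreducible factor of $T$.
\begin{itemize}
\item If $Q$ has a root outside $S$, let $H=t^e/2$ at its roots in $S$. At its other roots, let $H$ equal a positive constant large enough for \eqref{eq:comp} to hold.
\item If all roots of $Q$ lie in $S$, then $Q\nmid P$, and \eqref{eq:res} gives $a_d^{-1/d}\le t$. The inequality is strict, as the roots are not in $S_0$. Let $H=a_d^{-e/d}<t^e$ at these roots.
\end{itemize}
At any remaining point of $S$ let $H=0$.

On some neighborhood of $S$ in $I$ we now have $|T|<t^e$, and also $|H|<t^e$ except on $S_0$. Outside this neighborhood, $|P|/t^n$ is at most a constant less than $1$. So for large $k$, the polynomial $R=P^kT$ has $\|R\|^*<t$, and its companion $F=P^kH$ has $|F|<t^{\deg R}$ on $I\setminus S_0$.

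If $S_0$ were empty, Proposition \ref{prop:comp} would give $\tm(I)<t$. Therefore $t$ is an obstruction. It is the maximal one, since $t=\tm(I)$. Thus $S_0=\Z$, and (a) holds.

Finally (b) follows by the argument of \cite[Proposition 10.1]{HS}, which we recall. For each root $\beta$ of a maximal obstruction polynomial we have $P(\beta)^{2d}=a_d^{-2n}$. If $p\mid a_d$, then $|P(\beta)|_p>1$. As $P$ is monic, this forces $|\beta|_p>1$ and $|\beta|_p^n=|P(\beta)|_p$. So every root has $|\beta|_p=|a_d|_p^{-1/d}$, and hence $|a_j|_p\le|a_d|_p^{j/d}$.
\end{proof}

\section{Farey intervals and other explicit cases}\label{sec:examples}

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Assume \eqref{eq:strict}, and let $T$ be the product of the irreducible factors of $R$ that do not divide $W$. There are $\eta>0$ and a multiple $r\in\BbR[x]$ of $T$ such that
\[ r=1\ \text{ on }\Z,\qquad|r|\le1-\eta W^2\ \text{ on }I . \]
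To see this, take a smooth function $f$ that equals $1-W^2$ near $\Z$, vanishes near the zeros of $T$, and satisfies $0\le f<1$ on $I\setminus\Z$. Approximate $f/T$ closely in $C^2(I)$ by a polynomial with the same values and first derivatives on $\Z$, and multiply this polynomial by $T$.

Choose $0<t<m$ with $m_0(Q)<t$ for every $Q\mid T$. Take $H_N$ from Lemma \ref{lem:simul} with $\al=0$, or $H_N=0$ if $T=1$. Put
\[ e_1=N+\deg W^2,\qquad H=m^{e_1}r+W^2H_N . \]
For large $N$ we have $\deg H\le e_1$, with $H=m^{e_1}$ on $\Z$ and $|H|<m^{e_1}$ on $I\setminus\Z$. Also $a_d^{\,e_1}\prod_\beta|H(\beta)|$ equals $1$ for $Q\mid W$, and tends to infinity for $Q\mid T$. So $m$ is dominant, by Lemma \ref{lem:make} with $G_1=1$ and $H_1=H$.

By Theorem \ref{thm:optimal}, it remains to deduce \eqref{eq:strict} from the existence of an optimal $P$ when $R$ has no monic irreducible factor. Let $n=\deg P$, and let $Q\mid T$, so that $Q$ is nonmonic. If all roots of $Q$ lie in $I$, then $m_0(Q)$ is an obstruction that is not maximal. Otherwise we use the Bernstein--Walsh inequality $|P(z)|\le m^n\Phi_0(z)^n$. It is strict for $z\notin I$, by the maximum principle, because $(\zeta+\sqrt{\zeta^2-1})^n$ is not a polynomial. Then \eqref{eq:res} gives $m_0(Q)<m$.
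\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:farey}]
Using $x\mapsto-x$ if necessary, assume that $2\le c_1<c_2$, so that $b/q=b_1/c_1$. The polynomial $R=c_1x-b_1$ has $\|R\|=1/c_2<1/c_1$. So it is the only maximal obstruction polynomial, and $\Z=\{b/q\}$. With $G=1$ it has the companion $F=b_2-c_2x$, which decreases on $I$ from $1/c_1$ to $0$. Hence $1/q$ is dominant.

As $P$ runs over the monic integer polynomials of degree $n$, the number $q^nP(b/q)$ runs over all integers congruent to $b^n$ modulo $q$. Now apply Theorem \ref{thm:exact}(b).
\end{proof}

\begin{proof}[Proof of Example \ref{ex:13}]
The endpoints $\beta_-\approx-0.4343$ and $\beta_+\approx0.7676$ are the roots of $Q=3x^2-x-1$. Let $G=x^6(x-1)^2$ and $R=GQ$. Then
\[ R'=x^5(x-1)(5x-3)(6x^2-3x-2). \]
The nonzero critical points in $I$ are $3/5$ and $(3-\sqrt{57})/12$. There $3^5|R|$ is less than $0.95$ and $0.27$ respectively. So $\|R\|^*<3^{-1/2}$, and $Q$ is the only maximal obstruction polynomial.

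Let $H$ be linear with $H(\beta_\pm)=\pm3^{-5}/G(\beta_\pm)$. Since $G(\beta_+)G(\beta_-)=3^{-8}$, the polynomial $F=GH$ is a companion of $R$. The zero of $H$ is $x_0\approx0.1002$, and
\[ \frac{F'}F=\frac6x+\frac2{x-1}+\frac1{x-x_0}. \]
This is negative on $[\beta_-,0)$. It is decreasing on $(x_0,\beta_+]$ and is about $0.71$ at $\beta_+$, so it is positive there. On $[0,x_0]$ we have $|F|<10^{-5}$. Thus $|F|<3^{-5}$ in the interior of $I$, and $3^{-1/2}$ is dominant.

By Theorem \ref{thm:exact}, $\tm(I)=3^{-1/2}$ and $M_n(I)=M_n(\Z)$ for large $n$. Theorem \ref{thm:optimal}(b) fails for $Q$, so there is no optimal polynomial.

It remains to find $M_n(\Z)$. Put $\gamma=1/\beta_+$. Then $\BbZ[\gamma]$ is the ring of integers of $\BbQ(\sqrt{13})$, with fundamental unit $\omega$. If $P\in\BbZ[x]$ is monic of degree $n$, then $P(\beta_+)=\beta_+^n\xi$ with $0\ne\xi\in\BbZ[\gamma]$. Writing $\xi'$ for the conjugate of $\xi$, we have
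\begin{equation}\label{eq:13}
3^{n/2}\|P\|_\Z=\max\bigl(\omega^{n\theta}|\xi|,\ \omega^{-n\theta}|\xi'|\bigr).
\end{equation}
If $\xi=\pm\omega^{-j}$, this is $\omega^{|n\theta-j|}$. The least such value is $\omega^{\langle n\theta\rangle}$. It is attained by $P=x^{n-j}(x-1)^j$ with $j$ nearest to $n\theta$, since $1-\gamma=-1/\omega$.

No element of $\BbZ[\gamma]$ has norm $\pm2$. If $|\xi\xi'|\ge4$, then \eqref{eq:13} is at least $2>\omega^{1/2}$. If $|\xi\xi'|=3$, then $\xi$ is a unit times $\gamma$ or $\gamma'$. Both of these have modulus greater than $1$, so \eqref{eq:13} again exceeds $\omega^{\langle n\theta\rangle}$.
\end{proof}

\section{Some Final Comments}

We have not settled the Maximal Obstruction Conjecture or the Critical Polynomial Conjecture \cite[Conjectures 2.3 and 2.4]{HS}. In particular, we do not know whether some interval of length less than $4$ has $\tm(I)=\tz(I)$. For such an interval, Theorem \ref{thm:formula} would give $\tm(I)$ only as a limit. For every other interval, it gives $\tm(I)$ from finitely many irreducible polynomials.

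We have also not estimated the degree from which Theorem \ref{thm:exact}(b) and (c) hold. It would be interesting to know how this degree grows with the denominators of a Farey interval. Finally, we do not know whether the logarithm in Theorem \ref{thm:four} can be removed. It comes from the factor $B$ in \eqref{eq:div}.

\begin{thebibliography}{99}

\bibitem{Amoroso} F. Amoroso, \emph{$f$-transfinite diameter and number theoretic applications}, Ann. Inst. Fourier \textbf{43} (1993), 1179--1198.

\bibitem{BPP} P. B. Borwein, C. G. Pinner and I. E. Pritsker, \emph{Monic integer Chebyshev problem}, Math. Comp. \textbf{72} (2003), 1901--1916.

\bibitem{BMQS} J. Burgos Gil, R. Menares, B. Qu and M. Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.

\bibitem{Fekete} M. Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{17} (1923), 228--249.

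\bibitem{FS} M. Fekete and G. Szeg\H o, \emph{On algebraic equations with integral coefficients whose roots belong to a given point set}, Math. Z. \textbf{63} (1955), 158--172.

\bibitem{HS} K. G. Hare and C. J. Smyth, \emph{The monic integer transfinite diameter}, Math. Comp. \textbf{75} (2006), 1997--2019; corrigendum, \textbf{77} (2008), 1869. Numbering as in arXiv:math/0507302.

\bibitem{Hilbert} D. Hilbert, \emph{Ein Beitrag zur Theorie des Legendre'schen Polynoms}, Acta Math. \textbf{18} (1894), 155--159.

\bibitem{Hilmar} J. Hilmar, \emph{Consequences of the continuity of the monic integer transfinite diameter}, in Number Theory and Polynomials, London Math. Soc. Lecture Note Ser. 352, Cambridge Univ. Press, 2008.

\bibitem{Mor1} A. Moriwaki, \emph{Free basis consisting of strictly small sections}, arXiv:0903.3778.

\bibitem{Mor2} A. Moriwaki, \emph{Zariski decompositions on arithmetic surfaces}, arXiv:0911.2951.

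\bibitem{Pritsker} I. E. Pritsker, \emph{Small polynomials with integer coefficients}, J. Anal. Math. \textbf{96} (2005), 151--190.

\bibitem{QY} B. Qu and C. Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Smith} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122.

\bibitem{Zhang} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. (2) \textbf{136} (1992), 569--587.

\end{thebibliography}

\end{document}
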